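\documentclass[a4paper,11pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{example}[equation]{Example}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Shv}{Shv}
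\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}
\title{A characterization of the stratified spaces with Verdier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Volpe proved that, on a conically smooth stratified space, Verdier duality is an anti-equivalence of constructible sheaves with values in any stable bicomplete closed symmetric monoidal $\infty$-category. We determine all the stratified locally compact Hausdorff spaces for which this statement is true. The stratification must be locally finite, its strata must be cohomologically smooth, and the cohomology of a local system on a stratum must stabilize near every point and vary locally constantly along the other strata. These conditions suffice, and no finiteness hypothesis on links is needed. In particular, duality holds on all locally finite conically or homotopically stratified spaces with manifold strata. We also show that the exact condition on stalks for biduality is reflexivity.
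\end{abstract}

\tableofcontents

\section{Introduction}

Verdier duality is the form that Poincar\'e duality takes on a singular space. The duality functor exists on every locally compact Hausdorff space, but it gives an anti-equivalence of the sheaves constructible with respect to a stratification only if that stratification is good enough. The purpose of this paper is to find out exactly how good it has to be.

For complexes of modules over a suitable ring, the duality is classical on topological pseudomanifolds (\cite{GM83}, \cite[Chapter V]{Bor84}). Friedman \cite{Fri09} extended the duality of intersection chains to the manifold homotopically stratified spaces of Quinn \cite{Qui88}. For general coefficients, the closest result to ours is the theorem of Volpe \cite{Vol22}, which treats the conically smooth spaces of \cite{AFT17}. His proof follows an idea of MacPherson, realized for cell complexes in \cite{Cur18} and outlined more generally in \cite{AMGR19}; see also \cite[Theorem A.3.3]{DHS26} for a sheaf--cosheaf statement. It uses resolution of singularities to show that links have finite exit paths $\infty$-categories. For compact $C^0$-stratified spaces these $\infty$-categories are compact, but need not be finite \cite{Vol24}.

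The results above give sufficient conditions. We know of two characterizations in neighbouring settings. Aoki \cite{Aok22} determined the finite posets that satisfy a combinatorial form of Verdier duality. In the absence of a stratification, Land and Volpe \cite{LV26} characterized the spaces that are cohomologically smooth in the sense of Scholze \cite{Sch22}.

We work in the framework of \cite{Vol22}, with all geometric assumptions removed. A \emph{stratified space} is a locally compact Hausdorff space $X$ with a continuous map to an arbitrary poset $P$, endowed with the Alexandroff topology. We write $i_p\colon X_p\to X$ for the strata, and $a$ for any map to the point. The stratification is \emph{locally finite} if every point has a neighbourhood meeting finitely many strata.

A \emph{coefficient category} is a stable bicomplete $\infty$-category $\C$. We call it \emph{monoidal} if it carries a closed symmetric monoidal structure. A sheaf is \emph{formally constructible} if it is locally constant on each stratum, and \emph{constructible} if in addition its stalks are dualizable. Constructible sheaves span $\Shv^c(X;\C)$. The duality functor is
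\[D_X=\iHom(-,\omega_X),\qquad \omega_X=a^!\one .\]
Our answer involves one condition on the strata, and one on the way they are attached to each other.

\begin{definition}\label{defsmooth}
An open subset $U$ of a locally compact Hausdorff space $S$ is a \emph{chart of dimension $n$} if the functors $a^!,\Sigma^na^*\colon\Sp\to\Shv(U;\Sp)$ are equivalent. We say that $S$ is \emph{cohomologically smooth} if it is covered by charts.
\end{definition}

Topological manifolds are cohomologically smooth \cite[Section 6]{Vol21}, and so are finite dimensional ANR homology manifolds \cite{Sch22,LV26}.

\begin{definition}\label{deftame}
Let $L$ be a locally constant sheaf of spectra on a stratum $X_q$. Put $H^k(W;L)=\pi_{-k}\Gamma(W;L)$, and let $R^ki_{q*}L$ be the homotopy sheaf $\pi_{-k}(i_{q*}L)$. We say that $L$ is \emph{tame} if the following conditions hold for all $k\in\Z$.
\begin{enumerate}[(T1)]
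\item For every $x\in X$, the groups $H^k(U\cap X_q;L)$, with $U$ ranging over the open neighbourhoods of $x$, form an essentially constant direct system.
\item The sheaf of abelian groups $R^ki_{q*}L$ is locally constant on every stratum.
\end{enumerate}
\end{definition}

Here is our main result.

\begin{theorem}\label{main}
For any stratified space $X$, the following are equivalent.
\begin{enumerate}[(1)]
\item For every monoidal coefficient category $\C$, the functor $D_X$ restricts to an equivalence
\[\Shv^c(X;\C)\op\xrightarrow{\ \simeq\ }\Shv^c(X;\C).\]
\item For every compactly generated monoidal coefficient category, $D_X$ preserves constructible sheaves.
\item The stratification is locally finite, its strata are cohomologically smooth, and every locally constant sheaf of spectra on a stratum is tame.
\end{enumerate}
If $X$ is metrizable and of finite covering dimension, they are also equivalent to:
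\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item The stratification is locally finite, its strata are integral cohomology manifolds, and every local system of abelian groups on a stratum is tame.
\end{enumerate}
\end{theorem}

We call $X$ \emph{cohomologically regular} if it satisfies (3). Neither (3) nor (4) asks the groups in (T1) to be finitely generated in the limit: all the finiteness that duality requires comes for free. Moreover, tameness is automatic in the usual geometric settings, which gives the following.

\begin{corollary}\label{geometric}
Let $X$ be a stratified space whose strata are ANRs. Assume that $X$ is conically stratified in the sense of Lurie, or homotopically stratified in the sense of Quinn. Then $X$ satisfies (1) if and only if the stratification is locally finite and its strata are cohomologically smooth. In particular, (1) holds for all $C^0$-stratified spaces.
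\end{corollary}

Duality also holds on spaces that are neither conically nor homotopically stratified (Example \ref{whitehead}). On the side of coefficients, Theorem \ref{contra} shows that a formally constructible sheaf on a cohomologically regular space is its own double dual exactly when its stalks are. This remains true if $\one$ is replaced by any object of $\C$.

We now comment on the proof. From \cite{Vol22} we take the plan of passing through Lurie's equivalence between sheaves and cosheaves, and of exploiting the symmetry between $\C$ and $\C\op$. We use no exit paths and no tubular neighbourhoods. Instead, we show that the sections of a formally constructible sheaf over shrinking neighbourhoods of a point are essentially constant. This property is detected by mapping spectra, so it passes from spectra to all coefficients. Once it is known for both $\C$ and $\C\op$, a Mayer--Vietoris argument in a Verdier quotient of $\C$ shows that stalks and costalks generate the same thick subcategory.

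For the converse we construct special coefficient categories. In these, large limits of compact objects are compact, so that dualizability of a stalk forces (T1). We also have to produce enough local systems with dualizable stalks, although the fundamental group of a stratum may have no interesting finite dimensional representations. We obtain them from $\infty$-categories of spans.

\subsection{Linear overview}

Section 2 studies essentially constant systems of sections, first in general and then on cohomologically smooth spaces. It ends with the finiteness statement, Proposition \ref{wilder}.

Section 3 is about tameness. We reduce it to ordinary local systems, verify it for conically and homotopically stratified spaces, and give examples.

In Section 4 we prove duality on cohomologically regular spaces, construct the special coefficient categories, and deduce Theorem \ref{main}. The appendix compares cohomologically smooth spaces with cohomology manifolds.

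\section{Steady sheaves}

This section isolates the property of sheaves that replaces exodromy in our argument. Throughout, $\C$ is a coefficient category, and all spaces on which we consider sheaves are locally compact Hausdorff.

\subsection{Recollections}

We write $\hom$ for mapping spectra, $M^E$ for the cotensor of $M\in\C$ with a spectrum $E$, and $M_X$ for the constant sheaf $a^*M$. A subcategory is \emph{thick} if it is full, stable and closed under retracts. We use the following facts from \cite[Sections 2, 4, 5 and 6]{Vol21}. The equivalence in (R3) is \cite[Theorem 5.5.5.1]{Lur17}.

\begin{enumerate}[(R1)]
\item We have $\Shv(X;\C)\simeq\Shv(X;\Sp)\otimes\C$. A continuous map $f$ induces adjunctions $f^*\dashv f_*$ and $f_!\dashv f^!$, where $f^*$ and $f_!$ are obtained from the case of spectra by tensoring with $\C$. Tensoring preserves adjunctions between colimit preserving functors.
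\item Base change and the open--closed localization sequences hold. Hence, on a stratified space, $i_p^*i_{q!}$ and $i_p^!i_{q*}$ vanish for $p\neq q$, while $i_q^*i_{q!}$, $i_q^*i_{q*}$ and $i_q^!i_{q*}$ are the identity. If an open set $U$ meets finitely many strata, then $F|_U$ has a finite filtration whose graded pieces are the sheaves $(i_{q!}i_q^*F)|_U$.
\item The formula $(\bD F)(U)=\Gamma_c(U;F)$ defines an equivalence $\bD\colon\Shv(X;\C)\simeq\Shv(X;\C\op)\op$, whose inverse is the same construction for $\C\op$. It turns $f^!$ into $f^*$. In particular, the stalk of $\bD F$ at $x$ is the \emph{costalk} $x^!F\simeq\varprojlim_{U\ni x}\Gamma_c(U;F)$.
\item If $\C$ is monoidal, then $\Shv(X;\C)$ is closed symmetric monoidal, $f^*$ is symmetric monoidal, and $f_!$ satisfies the projection formula. Hence, for $I\in\C$, the functors $D=\iHom(-,a^!I)$ satisfy $Df_!\simeq f_*D$ and $(DF)(U)\simeq\iHom(\Gamma_c(U;F),I)$.
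\end{enumerate}

We also use the t-structure on $\Shv(X;\Sp)$ whose connective objects are the sheaves with no negative homotopy sheaves. Pullbacks are t-exact \cite[Section 1.3.2]{Lur18}.

For $N\in\C$ and $F\in\Shv(X;\C)$, let $h_NF$ be the sheaf of spectra $U\mapsto\hom(N,F(U))$. The functor $h_N$ commutes with pushforwards, so there is a canonical map $f^*h_NF\to h_Nf^*F$. By (R1) we have $\Gamma_c(V;N_V)\simeq\Gamma_c(V;\bS)\otimes N$. By adjunction, this gives natural equivalences
\begin{equation}\label{shriek}
\Gamma(V;a^!M)\simeq M^{\Gamma_c(V;\bS)},\qquad h_Na^!M\simeq a^!\hom(N,M).
\end{equation}

\begin{lemma}\label{yoneda}
Let $f\colon Y\to X$ be continuous, $F\in\Shv(X;\C)$ and $G\in\Shv(Y;\C)$. Suppose that $f^*h_NF\simeq h_NG$ naturally in $N$. Then $G\simeq f^*F$, and the canonical maps $f^*h_NF\to h_Nf^*F$ are equivalences.
\end{lemma}

\begin{proof}
By the stable Yoneda lemma, $h\colon\Shv(X;\C)\to\Fun(\C\op,\Shv(X;\Sp))$ is fully faithful. The given equivalence is thus adjoint to $h(\eta)$ for a map $\eta\colon F\to f_*G$. For every $G'\in\Shv(Y;\C)$, composition with $\eta$ is the equivalence
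\[\Map(G,G')\simeq\Map(f^*hF,hG')\simeq\Map(hF,hf_*G')\simeq\Map(F,f_*G').\]
So $\eta$ exhibits $G$ as $f^*F$, and identifies the canonical map with the given equivalence.
\end{proof}

\subsection{Essentially constant diagrams}

A directed diagram $\{A_\alpha\}$ with colimit $A$ is \emph{essentially constant} if $\varinjlim\Map(N,A_\alpha)\to\Map(N,A)$ is an equivalence for all $N$, that is, if it is constant as an ind-object. Every functor preserves such diagrams and their colimits. Taking $N=A$ and $N=A_\alpha$, we see that some $A_\beta\to A$ has a section, and that for each $\alpha$ some transition map $A_\alpha\to A_\gamma$ factors through $A_\alpha\to A$. We use the dual terminology for inverse systems.

\begin{lemma}\label{criterion}
For a directed diagram $\{A_\alpha\}$ in $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item it is essentially constant;
\item for every $N\in\C$, the system of abelian groups $\pi_0\hom(N,A_\alpha)$ is essentially constant;
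\item the functor $\Phi(N)=\varinjlim\hom(N,A_\alpha)$ sends sums to products.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $N=\bigoplus_jN_j$. Put $G_{\alpha,j}=\pi_0\hom(N_j,A_\alpha)$ and $G_\alpha=\prod_jG_{\alpha,j}$, with colimits $G^{(j)}$ and $G$. By shifting, it suffices to show that $G\to\prod_jG^{(j)}$ is bijective.

Choose $\beta$ such that $G_\beta\to G$ is onto. Its retracts $G_{\beta,j}\to G^{(j)}$ are then all onto, which proves surjectivity. Now let $g=(g_j)\in G_\alpha$ map to zero in $\prod_jG^{(j)}$. Choose $\gamma$ such that $G_\alpha\to G_\gamma$ factors through $G$. Each $g_j$, viewed as an element of $G_\alpha$, vanishes in $G$, and hence in $G_\gamma$. Therefore $g$ vanishes in $G_\gamma$. This proves (iii).

Assume (iii). Since $\Phi$ is exact, it sends colimits to limits. Let $c\colon\Phi\to\hom(-,A)$ be the comparison map. The maps $\hom(-,A_\alpha)\to\Phi$ define a point of $\varprojlim\Phi(A_\alpha)\simeq\Phi(A)$, that is, a map $s\colon\hom(-,A)\to\Phi$ with $sc\simeq\mathrm{id}$. The composite $cs$ corresponds to an endomorphism of $A$ under the diagram $\{A_\alpha\}$, so it is the identity too.
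\end{proof}

\begin{definition}
A sheaf $F\in\Shv(X;\C)$ is \emph{steady at $x$} if $\{F(U)\}_{U\ni x}$ is essentially constant. It is \emph{steady} if it is so at every point.
\end{definition}

Equivalently, $(h_NF)_x\to\hom(N,F_x)$ is an equivalence for all $N$. Thus steady sheaves form a thick subcategory. For complexes of modules, conditions of this kind are part of the classical notion of cohomological constructibility (\cite[V.3]{Bor84}, \cite[Section 3.4]{KS90}). They are studied without finiteness assumptions in \cite{HS25}.

\subsection{Cohomologically smooth spaces}

\begin{lemma}\label{smooth}
Let $S$ be cohomologically smooth.
\begin{enumerate}[(a)]
\item On a chart of dimension $n$, we have $a^!\simeq\Sigma^na^*$ with coefficients in $\C$. The functor $\bD$ preserves locally constant objects on $S$.
\item The canonical map $\hom(N,M)_S\to h_N(M_S)$ is an equivalence for all $M,N\in\C$. Locally constant sheaves on $S$ are steady and are preserved by $h_N$.
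\item Locally constant sheaves form a stable subcategory of $\Shv(S;\C)$, and $S$ is locally connected.
\item A sheaf of spectra on $S$ with zero stalks is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
All the statements are local, so we may assume that $S$ is a chart of dimension $n$. Its open subsets are then charts as well.

(a) Both functors in the adjunction $a_!\dashv\Sigma^na^*$ preserve colimits, so we may tensor it with $\C$. Thus $M_S\simeq a^!\Sigma^{-n}M$, and $\bD(M_S)$ is constant by (R3).

(b) By (a) and \eqref{shriek}, we have $h_N(M_S)\simeq\hom(N,M)_S$ naturally in $N$. Lemma \ref{yoneda} gives the first claim. Passing to stalks, we find that $M_S$ is steady.

(c) A map $M_S\to M'_S$ is the same as a map $M\to\Gamma(S;M'_S)$. By steadiness, it agrees near any point with the constant map given by its stalk. So its cofiber is locally constant.

Next, let $U$ be an open neighbourhood of $x$. By steadiness of $\Z_S$, there is a smaller neighbourhood $V$ such that every locally constant function $U\to\Z$ vanishing at $x$ vanishes on $V$. So the quasicomponents of every open set are open, and therefore connected.

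(d) The functor $\Sigma^na_!$ is left adjoint to the t-exact functor $a^*$, so it preserves connective objects. A sheaf $F$ with zero stalks is $k$-connective for all $k$. Hence $\Gamma_c(V;F)=0$ for every open $V$, and $F=0$ by (R3).
\end{proof}

The next lemma allows us to recognize local constancy using sheaves of abelian groups only.

\begin{lemma}\label{recognize}
Let $i\colon S\to X$ be the inclusion of a cohomologically smooth subspace, and let $F\in\Shv(X;\C)$ be steady at the points of $S$. If the homotopy sheaves of $i^*h_NF$ are locally constant for all $N$, then $i^*F$ is locally constant.
\end{lemma}

\begin{proof}
Let $x\in S$ and $M=F_x$. Choose an open $U\ni x$ and a section of $F(U)\to M$. Let $V$ be a connected open neighbourhood of $x$ in $U\cap S$. The section induces maps
\[\hom(N,M)_V\to(i^*h_NF)|_V,\]
natural in $N$. By steadiness they are equivalences on the stalk at $x$. On homotopy sheaves they are maps of local systems on the connected and locally connected space $V$, so they are equivalences on all stalks. By Lemma \ref{smooth}(d) they are equivalences. Lemmas \ref{smooth}(b) and \ref{yoneda} now give $(i^*F)|_V\simeq M_V$.
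\end{proof}

\subsection{From stalks to costalks}

The following proposition is our substitute for the finiteness of exit paths. It is modelled on Wilder's finiteness theorem (see \cite[II.17]{Bre97} and \cite[V.3]{Bor84}). The classical proof is an induction on cohomological degree, which is not available in $\C$.

\begin{proposition}\label{wilder}
Assume that every sheaf of spectra on $X$ with zero stalks is zero. Let $\A\subseteq\C$ be thick, and let $F$ be a steady sheaf with all stalks in $\A$. If the $\C\op$-valued sheaf $\bD F$ is steady at $x$, then $x^!F\in\A$.
\end{proposition}

\begin{proof}
Choose a small full stable subcategory $\C_0\subseteq\C$ containing all sections and stalks of $F$. It contains $N=x^!F\simeq\fib(F(X)\to F(X\setminus\{x\}))$. Let $\mathscr{Q}$ be the Verdier quotient of $\C_0$ by $\A\cap\C_0$. A map of $\C_0$ vanishes in $\mathscr{Q}$ if and only if it factors through an object of $\A\cap\C_0$ \cite[Theorem I.3.3]{NS18}. Consider the exact functor $\Psi=\hom_{\mathscr{Q}}(N,-)$ on $\C_0$, and for $K\subseteq X$ compact put
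\[Q(K)=\varinjlim_{U\supseteq K}\Psi(F(U)).\]

We claim that $Q=0$. Clearly $Q(\emptyset)=0$, and $Q(K)$ is the colimit of the values of $Q$ on compact neighbourhoods of $K$. As $U$ and $U'$ range over the neighbourhoods of $K$ and $K'$, the sets $U\cup U'$ and $U\cap U'$ are cofinal among the neighbourhoods of $K\cup K'$ and $K\cap K'$. So $Q$ satisfies Mayer--Vietoris, and is a $\mathscr{K}$-sheaf. By \cite[Theorem 7.3.4.9]{Lur09}, there is a sheaf of spectra $G$ with $Q(K)\simeq\varinjlim_{U\supseteq K}G(U)$. Since $F$ is steady, $G_y\simeq Q(\{y\})\simeq\Psi(F_y)=0$ for all $y$. Thus $G=0$, proving the claim.

Since $\bD F$ is steady at $x$, the map $N\to\Gamma_c(V;F)$ has a retraction for some open $V\ni x$. We may shrink $V$ so that $\overline V$ is compact. Let $W$ range over the open neighbourhoods of $\partial V$ that miss $x$. The sets $V\cup W$ are cofinal among the neighbourhoods of $\overline V$. The fiber of $F(V\cup W)\to F(W)$ is the object $\Gamma_{V\setminus W}(X;F)$ of sections supported on the compact set $V\setminus W$. Hence
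\[\varinjlim_W\Psi(\Gamma_{V\setminus W}(X;F))\simeq\fib(Q(\overline V)\to Q(\partial V))=0.\]
Therefore one of the compatible maps $N\to\Gamma_{V\setminus W}(X;F)$ vanishes in $\mathscr{Q}$. It follows that $N\to\Gamma_c(V;F)$ factors through an object of $\A$, of which $N$ is then a retract.
\end{proof}

\section{Tame local systems}

In this section we explain how to verify Definition \ref{deftame} in practice. Note that $L$ is tame as soon as $i_{q*}L$ is steady and formally constructible.

\subsection{Reduction to ordinary local systems}

\begin{proposition}\label{ordinary}
Let $X$ be a metrizable stratified space of finite covering dimension $d$, with cohomologically smooth strata. If all local systems of abelian groups on $X_q$ are tame, then so are all locally constant sheaves of spectra on $X_q$.
\end{proposition}

\begin{proof}
Every open $W\subseteq X_q$ is paracompact of dimension at most $d$. So $\Gamma(W;-)$ lowers connectivity by at most $d$ \cite[Theorem 7.2.3.6, Lemma 7.2.1.7]{Lur09}. It is also left t-exact. Hence
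\[\pi_m\Gamma(W;L)\cong\pi_m\Gamma(W;\tau_{\geq m}\tau_{\leq m+d}L)\]
naturally in $W$. Truncations of locally constant sheaves are locally constant, so we may assume that $L$ is bounded.

We show that $i_{q*}L$ is then steady and formally constructible. Both properties are stable under shifts and extensions, the second by Lemma \ref{smooth}(c). So we may assume that $L$ is a local system of abelian groups. The sections of $i_{q*}L$ now have homotopy in degrees $[-d,0]$. Thus the diagram $\{\Gamma(U;i_{q*}L)\}_{U\ni x}$ has a finite Postnikov filtration, whose layers are essentially constant by (T1). Likewise, $i_p^*i_{q*}L$ has a finite Postnikov filtration, whose layers are locally constant by (T2).
\end{proof}

\subsection{Conically and homotopically stratified spaces}

Recall that $X$ is \emph{conically stratified} if each $x\in X_p$ has an open neighbourhood isomorphic, as a stratified space, to $V\times C(Z)$. Here $V$ is open in $X_p$ and $Z$ is stratified over $P_{>p}$ \cite[Definition A.5.5]{Lur17}. The truncated cones $C_\epsilon(Z)$ form a basis of neighbourhoods of the cone point.

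For $p<q$, the \emph{homotopy link} $T_{pq}$ is the space of paths $\gamma\colon[0,1]\to X$ with $\gamma(0)\in X_p$ and $\gamma((0,1])\subseteq X_q$. It has evaluation maps $e_0$ to $X_p$ and $e_1$ to $X_q$. Following \cite{Qui88}, a metrizable $X$ is \emph{homotopically stratified} if the following two conditions hold for all $p<q$.
\begin{itemize}
\item The map $e_0\colon T_{pq}\to X_p$ is a fibration.
\item There are a neighbourhood $O$ of $X_p$ in $X_p\cup X_q$ and a homotopy $H_t\colon O\to X_p\cup X_q$ fixing $X_p$, such that $H_1$ is the inclusion, $H_0(O)\subseteq X_p$, and $H_t(O\cap X_q)\subseteq X_q$ for $t>0$.
\end{itemize}

\begin{proposition}\label{geomtame}
Let $X$ be conically or homotopically stratified, and assume that its strata are cohomologically smooth ANRs. Then every locally constant sheaf of spectra $L$ on a stratum $X_q$ is tame.
\end{proposition}

\begin{proof}
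We check (T1) and (T2) along a stratum $X_p$. If $p\not\leq q$, then $i_{q*}L$ vanishes near $X_p$. If $p=q$, we use Lemma \ref{smooth}(b). So let $p<q$.

An ANR $S$ is locally of singular shape. Locally constant sheaves of spectra on $S$ therefore correspond to functors $\Sing(S)\to\Sp$, with sections over $W$ given by the limit over $\Sing(W)$ \cite[Section A.4]{Lur17}. For any space $T$ over $X_q$, write $\Gamma(T;L)$ for the limit of $L$ over $\Sing(T)$. If $e\colon T\to V$ is a fibration over an open subset of $X_p$, then right Kan extension along $\Sing(e)$ gives a locally constant sheaf $K$ on $V$ with
\[\Gamma(V';K)\simeq\Gamma(e^{-1}V';L)\]
for all open $V'\subseteq V$. Indeed, $e^{-1}V'$ is a homotopy pullback. The sheaf $K$ is steady by Lemma \ref{smooth}(b).

In the conical case, take a neighbourhood $V\times C(Z)$, and let $T=V\times(0,\infty)\times Z_q$ be its intersection with $X_q$. By homotopy invariance, the restriction
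\[\Gamma(V';K)\simeq\Gamma(V'\times C(Z);i_{q*}L)\to\Gamma(V'\times C_\epsilon(Z);i_{q*}L)\]
is an equivalence. This proves (T1) at the points of $V$. It also shows that the induced map $K\to(i_p^*i_{q*}L)|_V$ is an equivalence on stalks, which proves (T2).

In the homotopically stratified case, take $T=T_{pq}$ and $e=e_0$. We use the comparison of homotopy links with deleted neighbourhoods that goes back to \cite[Section 2]{Qui88}. For $U\subseteq X$ open, let $T(U)$ consist of the paths contained in $U$. The reparametrizations $\gamma(s)\mapsto\gamma(\lambda s)$, for $0<\lambda\leq1$, preserve $T(U)$. For small $\lambda$, they move any given compact subset of $e_0^{-1}(U\cap X_p)$ into $T(U)$. So $T(U)\to e_0^{-1}(U\cap X_p)$ is a weak equivalence. We obtain natural maps
\[\Gamma(U\cap X_q;L)\xrightarrow{e_1^*}\Gamma(T(U);L)\simeq\Gamma(U\cap X_p;K),\]
that is, a map $i_{q*}L\to i_{p*}K$. It suffices to show that, as $U$ shrinks to $x\in X_p$, the maps $e_1^*$ induce isomorphisms of ind-objects on homotopy groups.

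Given $U\ni x$, choose a smaller $U'\ni x$ such that $U'\cap(X_p\cup X_q)$ lies in $O$ and is kept inside $U$ by $H$. Define $\sigma\colon U'\cap X_q\to T(U)$ by $\sigma(y)(t)=H_t(y)$. Then $e_1\sigma$ is the inclusion.

For $\gamma\in T(U')$, the square $(s,t)\mapsto H_t(\gamma(s))$ lies in $U$. It maps the set $\{st=0\}$ to $X_p$, and its complement to $X_q$. Restrict it to the segment from $b$ to $(1,1)$, and let $b$ travel from $(0,1)$ to $(1,0)$ inside $\{st=0\}$. This gives a homotopy over $X_q$ from the inclusion $T(U')\to T(U)$ to $\sigma e_1$. So the maps $\sigma^*$ provide the required inverse.
\end{proof}

\begin{example}\label{whitehead}
Let $W$ be a noncompact, second countable, finitely dominated topological manifold. Stratify its one-point compactification $W^+$ by $\{\infty\}$ and $W$. We claim that $W^+$ is cohomologically regular. Only (T1) at $\infty$ needs an argument. For the diagram $\{\Gamma(U\cap W;L)\}_{U\ni\infty}$, the functor of Lemma \ref{criterion}(iii) is
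\[\Phi(N)\simeq\cofib\big(\Gamma_c(W;h_NL)\to\Gamma(W;h_NL)\big).\]
The second term sends sums to products. By Poincar\'e duality, the first is the colimit of $h_NL\otimes\omega_W^{-1}$ over $\Sing(W)$. As $\Sing(W)$ is a retract of a finite complex, this colimit commutes with products, and the claim follows.

For instance, $W$ can be the contractible Whitehead manifold. If $W^+$ were conically or homotopically stratified, the end of $W$ would be forward tame, and would thus have stable fundamental group \cite[Chapter 7]{HR96}. This is not the case \cite{Gui16}.
\end{example}

\begin{example}
Neither half of tameness can be dropped. The space $\mathbb{N}\cup\{\infty\}$, with strata $\{\infty\}$ and $\mathbb{N}$, satisfies (T2) but not (T1). A line with an open ray attached at one point, stratified by the line and the ray, satisfies (T1) but not (T2).
\end{example}

\section{Verdier duality}

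We now prove Theorem \ref{main}. We begin with the duality statements on cohomologically regular spaces, and then turn to the converse.

\subsection{Duality on cohomologically regular spaces}

In this subsection $X$ is cohomologically regular. By Lemma \ref{smooth} and (R2), formally constructible sheaves on $X$ form a stable subcategory. For the same reasons, a sheaf on $X$ with zero stalks vanishes if it is either formally constructible or a sheaf of spectra.

\begin{proposition}\label{devissage}
Let $\C$ be any coefficient category.
\begin{enumerate}[(a)]
\item If $L\in\Shv(X_q;\C)$ is locally constant, then $i_{q*}L$ is steady and formally constructible.
\item If $F\in\Shv(X;\C)$ is formally constructible, then $F$ is steady and every $i_p^!F$ is locally constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $h_Ni_{q*}L\simeq i_{q*}h_NL$. The sheaf $h_NL$ is locally constant by Lemma \ref{smooth}(b), and hence tame. So $i_{q*}L$ is steady by (T1) and Lemma \ref{criterion}. It is then formally constructible by (T2) and Lemma \ref{recognize}.

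(b) It suffices to prove the claims on an open set $U$ meeting finitely many strata $X_{q_1},\dots,X_{q_m}$. Number these so that $q_r>q_s$ implies $r<s$. Define sheaves on all of $X$ by $F_0=F$ and
\[F_r=\fib(F_{r-1}\to i_{q_r*}L_r),\qquad L_r=i_{q_r}^*F_{r-1}.\]
By (a) and induction, each $F_r$ is formally constructible and each $L_r$ is locally constant. The sheaf $i_{q_r*}L_r$ is supported on the closed set $X_{\leq q_r}$, which misses $X_{q_s}$ for $s<r$. Hence $F_r$ vanishes on $X_{q_1},\dots,X_{q_r}$, and $F_m|_U=0$. So $F|_U$ is an iterated extension of the sheaves $(i_{q_r*}L_r)|_U$. Both claims hold for these, by (a) and (R2).
\end{proof}

\begin{theorem}\label{cov}
For any coefficient category $\C$, the functor $\bD$ restricts to an equivalence between formally constructible sheaves and formally constructible cosheaves on $X$. If $\A\subseteq\C$ is thick, a formally constructible sheaf has all its stalks in $\A$ if and only if it has all its costalks in $\A$.
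\end{theorem}

\begin{proof}
Let $F$ be formally constructible. Then $i_p^*\bD F\simeq\bD i_p^!F$ is locally constant by Proposition \ref{devissage}(b) and Lemma \ref{smooth}(a). The same argument for $\C\op$ applies to the inverse of $\bD$, which proves the first claim. Both $F$ and $\bD F$ are steady, by Proposition \ref{devissage}(b) for $\C$ and for $\C\op$. The second claim follows by applying Proposition \ref{wilder} to $F$ and to $\bD F$.
\end{proof}

Now let $\C$ be monoidal, and fix any $I\in\C$. Put $M^\vee=\iHom(M,I)$ and $D=\iHom(-,a^!I)$. We call $M$ \emph{reflexive} if $M\to M^{\vee\vee}$ is an equivalence.

\begin{theorem}\label{contra}
Let $F\in\Shv(X;\C)$ be formally constructible.
\begin{enumerate}[(a)]
\item The sheaf $DF$ is formally constructible, and $(DF)_x\simeq(x^!F)^\vee$.
\item The map $F\to DDF$ is an equivalence if and only if all stalks of $F$ are reflexive.
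\item Let $\A\subseteq\C$ be a thick subcategory of reflexive objects which is closed under $(-)^\vee$. Then $D$ is an anti-equivalence of the $\infty$-category of formally constructible sheaves with stalks in $\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first work on a chart $U$ of dimension $n$ in a stratum. The canonical map
\[\iHom(M,M')_U\to\iHom(M_U,M'_U)\]
is an equivalence. Indeed, by Lemma \ref{smooth}(b), the functor $h_N$ turns it into the equivalence $\hom(N\otimes M,M')_U\to h_{N\otimes M}(M'_U)$. So $a^*$ is a closed symmetric monoidal functor, and preserves biduality maps. Since $a^!I\simeq(\Sigma^nI)_U$, we get $D(M_U)\simeq(\Sigma^nM^\vee)_U$, and the biduality map of $M_U$ is the constant map induced by $M\to M^{\vee\vee}$. In particular, $D$ preserves locally constant sheaves on each stratum.

(a) If $L$ is locally constant on $X_q$, then $Di_{q!}L\simeq i_{q*}DL$ is formally constructible by Proposition \ref{devissage}(a). The filtration in (R2) shows that $DF$ is formally constructible. The inverse system $\{\Gamma_c(U;F)\}_{U\ni x}$ is essentially constant because $\bD F$ is steady. Therefore
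\[(DF)_x\simeq\varinjlim_{U\ni x}\Gamma_c(U;F)^\vee\simeq(x^!F)^\vee .\]

(b) Put $B(F)=\cofib(F\to DDF)$. The functor $B$ is exact, and commutes with restriction to open subsets and pushforward from closed subsets. Let $L$ be locally constant on $X_q$. Since $X_q$ is closed in the open set $X_{\geq q}$, we have $i_q^*B(i_{q!}L)\simeq B(L)$. For $x\notin X_q$, part (a) and (R2) give
\[B(i_{q!}L)_x\simeq(Di_{q*}DL)_x\simeq(x^!i_{q*}DL)^\vee=0.\]
Using the filtration in (R2) and the computation on charts, we find for $x\in X_p$ that
\[B(F)_x\simeq B(i_p^*F)_x\simeq\cofib(F_x\to F_x^{\vee\vee}).\]
The sheaf $B(F)$ is formally constructible, so it vanishes if and only if its stalks do.

(c) By (a) and Theorem \ref{cov}, $D$ preserves the subcategory in question. By (b), it is its own inverse there.
\end{proof}

For example, $\A$ can be the bounded coherent derived category of a noetherian ring with dualizing complex $I$. Its objects need not be dualizable.

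\subsection{Test categories}

Let $\D$ be a small symmetric monoidal $\infty$-category, and $\kappa$ an uncountable regular cardinal. Equip $\Fun(\D,\Sp)$ with Day convolution. Its $\kappa$-compact objects are generated by the functors $\Sigma^\infty_+\Map(d,-)$ under shifts and $\kappa$-small colimits, so they form a symmetric monoidal subcategory. We put
\[\E=\big(\Fun(\D,\Sp)^\kappa\big)\op,\qquad \T=\T(\D,\kappa)=\mathrm{Ind}(\E).\]
We write $\overline N$ for a $\kappa$-compact functor $N$ regarded as an object of $\E$. By \cite[Section 4.8.1]{Lur17}, $\T$ is a compactly generated monoidal coefficient category, and
\[y\colon\D\to\T,\qquad y(d)=\overline{\Sigma^\infty_+\Map(d,-)}\]
is symmetric monoidal. We have $\hom(\overline N,y(d))\simeq N(d)$.

The compact objects of $\T$ are those of $\E$. They include the unit, and hence all dualizable objects. Since the Yoneda embedding preserves limits, $\E$ is closed under $\kappa$-small limits in $\T$. The functor $\hom(\overline N,-)$ preserves limits and colimits. So $h_{\overline N}$ is also obtained by tensoring with this functor, and commutes with all pullbacks.

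When $\D=\ast$, we have $\E=(\Sp^\kappa)\op$ and $\one=\overline{\bS}$. The dualizable objects of $\T$ are then the $\overline W$ with $W$ a finite spectrum.

Given a stratified space $X$, we call $\kappa$ \emph{large} if $X$ has fewer than $\kappa$ subsets and $\Gamma_c(V;\bS)$ is $\kappa$-compact for every open subset $V$ of a stratum.

\begin{lemma}\label{compactsections}
\leavevmode
\begin{enumerate}[(a)]
\item A constructible sheaf in $\Shv(X;\T)$ whose sections all lie in $\E$ is steady.
\item Let $\kappa$ be large and $X_q$ cohomologically smooth. If $L\in\Shv(X_q;\T)$ is locally constant with stalks in $\E$, then all its sections lie in $\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A directed diagram in $\E$ whose colimit in $\mathrm{Ind}(\E)$ lies in $\E$ is constant as an ind-object.

(b) Let $V$ be a chart of dimension $n$ on which $L$ is constant with value $M$. By Lemma \ref{smooth}(a) and \eqref{shriek}, we have $L(V)\simeq\Sigma^{-n}M^{\Gamma_c(V;\bS)}$. This object is built from $M$ by shifts and $\kappa$-small limits, so it lies in $\E$. Such charts form a covering sieve of any open set. So all sections of $L$ are $\kappa$-small limits of objects of $\E$.
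\end{proof}

The next lemma recovers an arbitrary local system from one with dualizable stalks. Free rigid categories (see \cite{Ram26} and the references there) are the universal way of making objects dualizable. For our purpose spans suffice, and their mapping spaces are easy to control.

\begin{lemma}\label{spans}
Let $L$ be a locally constant sheaf of spectra on a cohomologically smooth space $S$. There is a $\D$ with the following property. For all sufficiently big $\kappa$, there are a locally constant $L'\in\Shv(S;\T(\D,\kappa))$ with dualizable stalks and an object $\overline N\in\E$ such that $L$ is a retract of $h_{\overline N}L'$.
\end{lemma}

\begin{proof}
Choose a small full stable subcategory $u\colon\A\hookrightarrow\Sp$ containing the stalks of $L$. Let $\D$ be the $\infty$-category of spans in $\A$, with the symmetric monoidal structure induced by $\oplus$. Every object $A$ of $\D$ is self-dual, with evaluation $A\oplus A\leftarrow A\to0$ (see \cite{Hau18}). Let $\iota\colon\A\to\D$ be the covariant inclusion.

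The space $\Map_\D(\iota A,\iota B)$ consists of the spans $A\leftarrow E\to B$. The subspace $\Map_\A(A,B)$ is the union of the components on which the left leg has zero fiber. Postcomposing with a map of $\A$ does not change the left leg. Precomposing replaces it by a base change, which has the same fiber. Hence we have a decomposition
\[\Map_\D(\iota-,\iota-)\simeq\Map_\A(-,-)\sqcup R\]
of functors on $\A\op\times\A$. Let $N\colon\D\to\Sp$ be the left Kan extension of $u$ along $\iota$. The formula
\[N(\iota B)\simeq\int^{A\in\A}\Sigma^\infty_+\Map_\D(\iota A,\iota B)\otimes u(A)\]
shows that $u$ is a retract of $N\iota$. Take $\kappa$ such that $N$ is $\kappa$-compact. Then $y\iota\colon\A\to\T$ takes dualizable values, and $u$ is a retract of $\hom(\overline N,y\iota(-))\simeq N\iota$.

It remains to transport $L$ along $y\iota$, which is not an exact functor. Let $\mathscr{P}$ be the $\infty$-category of presheaves of spaces on $\A$. Define $\widetilde L\in\Shv(S;\mathscr{P})$ by $\widetilde L(V)=\Map(u(-),L(V))$. Suppose that $L|_V\simeq M_V$ with $M\in\A$. Then $\widetilde L|_V$ is the constant sheaf on the presheaf represented by $M$, by Lemma \ref{smooth}(b) and because $\Omega^\infty$ commutes with pullbacks.

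A functor $\psi$ from $\A$ to a presentable $\infty$-category extends to a colimit preserving functor on $\mathscr{P}$, and hence by tensoring to sheaves. Let $\psi[L]$ be the image of $\widetilde L$. This construction is functorial in $\psi$, and compatible with postcomposition by colimit preserving functors. For $V$ as above, we have $\psi[L]|_V\simeq\psi(M)_V$. In particular, the counit $u[L]\to L$ is an equivalence, since it is so on each such $V$.

Now put $L'=(y\iota)[L]$. It is locally constant with dualizable stalks, and $L\simeq u[L]$ is a retract of $(N\iota)[L]\simeq h_{\overline N}L'$.
\end{proof}

\subsection{The converse}

\begin{proposition}\label{converse}
Let $X$ be a stratified space such that $D_X$ preserves constructible sheaves with values in every $\T(\D,\kappa)$. Then $X$ is cohomologically regular.
\end{proposition}

\begin{proof}
\emph{The strata are cohomologically smooth.} Let $S=X_q$ and $\T=\T(\ast,\kappa)$. The $\T$-valued sheaf $\omega_S\simeq i_q^*D_Xi_{q!}\one$ is locally constant with dualizable stalks. So $S$ is covered by open sets $U$ on which $\omega_S\simeq\overline W_U$ for some finite spectrum $W$. For $N\in\Sp^\kappa$ we have $\hom(\overline N,\one)\simeq N$, so \eqref{shriek} gives
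\[(a^!N)|_U\simeq(h_{\overline N}\omega_S)|_U\simeq\hom(W,N)_U\]
naturally in $N$. Since $W$ is finite, $a^!\colon\Sp\to\Shv(S;\Sp)$ preserves $\kappa$-small sums of $\kappa$-compact spectra. As $\kappa$ is arbitrary, $a^!$ preserves all colimits.

Now take $N=\bS$ and apply the exact functor $x^!$, for $x\in U$. We get
\[\bS\simeq\hom(W,\bS)\otimes x^!\bS_U.\]
So $\hom(W,\bS)$ is an invertible spectrum, and hence equivalent to some $\Sigma^n\bS$. On $U$, the colimit preserving functors $a^!$ and $\Sigma^na^*$ agree on $\bS$. They are therefore equivalent, and $U$ is a chart.

\emph{The stratification is locally finite.} Let $\T=\T(\ast,\kappa)$ with $\kappa$ large. The sheaf $\bigoplus_qi_{q!}\omega_{X_q}$ restricts to $\omega_{X_p}$ on $X_p$, so it is constructible. Each $\omega_{X_q}$ is locally a shift of the unit. Hence the dual of this sum is
\[G=\prod_qi_{q*}\one_{X_q},\]
where $q$ ranges over the nonempty strata. The sheaf $G$ is constructible by assumption, and so it is steady by Lemma \ref{compactsections}. Thus each $x\in X$ has an open neighbourhood $V$ such that $G(X)\to G(V)$ factors through $G_x\simeq\overline W$, with $W$ a finite spectrum.

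Let $J$ be the set of strata meeting $V$, and choose a point of $V$ in each of them. Constant sections and germs at these points give maps
\[\prod_J\one\to G(X)\to G(V)\to\prod_J\one\]
whose composite is the identity. Applying $\pi_0\hom(\one,-)$, we see that $\Z^J$ is a retract of the finitely generated group $\pi_0\hom(W,\bS)$. So $J$ is finite.

\emph{Local systems are tame.} Let $L$ be a locally constant sheaf of spectra on $X_q$. Choose $\D$, a large $\kappa$, $L'$ and $\overline N$ as in Lemma \ref{spans}. By Lemma \ref{smooth}, $X_q$ with a single stratum is cohomologically regular. So by Theorem \ref{contra}, $D_{X_q}L'$ is constructible and has dual $L'$. Consequently
\[i_{q*}L'\simeq D_X(i_{q!}D_{X_q}L')\]
is constructible. It is steady by Lemma \ref{compactsections}. It follows that $i_{q*}h_{\overline N}L'\simeq h_{\overline N}i_{q*}L'$ is steady and formally constructible, so $h_{\overline N}L'$ is tame. Condition (T1) passes to retracts. So does (T2), because the strata are locally connected. Hence $L$ is tame.
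\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{converse}. To see that (3) implies (1), apply Theorem \ref{contra}(c) with $I=\one$ and $\A$ the thick subcategory of dualizable objects. If $X$ is metrizable and finite dimensional, so are its strata. The equivalence of (3) and (4) then follows from Propositions \ref{cohman} and \ref{ordinary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{geometric}]
The first claim follows from Theorem \ref{main} and Proposition \ref{geomtame}. A $C^0$-stratified space is conically stratified by topological manifolds \cite{AFT17}, and its stratification is locally finite \cite[Section 3.1]{Vol22}.
\end{proof}

\begin{remark}
Like the theorem of \cite{Vol22}, condition (1) concerns all coefficients at once. For one given $\C$, duality may hold on more spaces, and we do not characterize those. For example, $\mathbb{R}^4/\{\pm1\}$ with a single stratum satisfies duality with rational coefficients, but it is not an integral cohomology manifold.
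\end{remark}

\appendix
\section{Cohomology manifolds}

This appendix contains the comparison used for condition (4) of Theorem \ref{main}. It is a variant of results in \cite{Sch22} and \cite{LV26}, and we prove it only to have the exact form that we need.

We call $S$ an \emph{integral cohomology manifold} if it satisfies the following two conditions locally, for some integer $n$ (compare \cite[V.16]{Bre97}). First, for every $x$ the inverse system $\{H^k_c(V;\Z)\}_{V\ni x}$ is essentially constant, with value $\Z$ for $k=n$ and $0$ otherwise. Second, the orientation sheaf, associated with $V\mapsto\mathrm{Hom}(H^n_c(V;\Z),\Z)$, is locally constant.

\begin{proposition}\label{cohman}
A locally compact metrizable space $S$ of finite covering dimension $d$ is cohomologically smooth if and only if it is an integral cohomology manifold.
\end{proposition}

\begin{proof}
For $V$ open with compact closure, put $E(V)=\Gamma_c(V;\bS)$. Then $H_{-k}(E(V);\Z)\cong H^k_c(V;\Z)$ and $(a^!M)(V)\simeq\hom(E(V),M)$.

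On a chart of dimension $n$, we have $\varinjlim_{V\ni x}\hom(E(V),M)\simeq\Sigma^nM$ naturally in $M$. So $\{E(V)\}_{V\ni x}$ is essentially constant with value $\Sigma^{-n}\bS$, which gives the first condition. Given that condition, the universal coefficient theorem identifies the orientation sheaf with $\pi_na^!\Z$. This sheaf is constant on the chart.

Conversely, assume that $S$ satisfies the two conditions for a fixed $n$. The spectrum $E(V)$ consists of the sections over $\overline V$ of a connective sheaf, so it is $(-d)$-connective \cite[Theorem 7.2.3.6]{Lur09}. Its homology vanishes in positive degrees. Hence it has a cell structure with cells in dimensions $[-d,1]$.

For $x\in S$, consider the exact functor $\Theta_x(M)=\Sigma^{-n}(a^!M)_x$. By the bound on cells, each homotopy group of $\Theta_x(M)$ depends only on a bounded Postnikov truncation of $M$. By universal coefficients, $\Theta_x(A)\simeq A$ naturally in the abelian group $A$. It follows that $\pi_k\Theta_x(M)\cong\pi_kM$, naturally in the spectrum $M$. In particular, $\pi_na^!\bS\cong\pi_na^!\Z$ is the orientation sheaf.

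Thus every point has a neighbourhood $V$ with a class $s\in\pi_n\hom(E(V),\bS)$ generating the orientation sheaf on $V$. This class defines a natural transformation $\Sigma^na^*\to a^!$ on $V$. On the stalk at $x\in V$, it induces a natural map $\pi_0M\to\pi_0\Theta_x(M)\cong\pi_0M$. Such a map is multiplication by an integer, which is $\pm1$ by the choice of $s$. By shifting, the transformation is an equivalence on all stalks. Sheaves on $V$ are hypercomplete \cite[Theorem 7.2.3.6, Corollary 7.2.1.12]{Lur09}, so $V$ is a chart.
\end{proof}

\end{document}
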